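\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand{\n}{\nonumber\\}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\tw}{\mathfrak{t}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf A Direct Derivation of the Multi-indexed\\
Wilson and Askey-Wilson Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Odake and Sasaki on
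the multi-indexed Wilson and Askey-Wilson polynomials. It covers their degrees,
shift relations, difference equation, orthogonality and norms, for any numbers
of virtual states of types $\I$ and $\II$. The shift relations and the
difference equation follow in one step from a three term identity for
Casoratians. The norms are found by testing against a polynomial that cancels
the intermediate singularities, so that only the final system has to be regular.
\end{abstract}

\section{Introduction}

The Wilson (W) and Askey-Wilson (AW) polynomials stand at the top of the Askey
scheme \cite{kls}. Odake and Sasaki \cite{os27} deformed them into families
$P_{\D,n}$ labelled by a set $\D$ of $M$ `virtual states', extending the
multi-indexed Laguerre and Jacobi polynomials \cite{os25} and the exceptional
polynomials of \cite{gomez,os20}. The $P_{\D,n}$ and their denominator
$\Xi_{\D}$ are defined by determinants, and the main result of \cite{os27} has
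three parts. (A) They are polynomials, generically of degrees $\ell+n$ and
$\ell$. (B) For all parameter values they obey forward and backward shift
relations and a second order difference equation. (C) They are orthogonal,
with explicit norms, provided that $\Xi_{\D}$ has no zeros in a certain strip
or that the residues due to these zeros cancel.

The derivation in \cite{os27} builds a chain of $M$ Darboux-Crum
transformations \cite{crum,gos} between Hamiltonians with square root
coefficients. The Hamiltonians are refactorised, shape invariance is carried
along the chain by the method of \cite{os20}, and the square roots are removed
at the end. The norms come from taking an adjoint at each step, which
presupposes that the intermediate Hamiltonians are hermitian too. The later
treatments known to us \cite{o17,o19,o20} rest on the same scheme.
Dur\'an's approach through duality \cite{duran} concerns families of a discrete
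variable and their limits.

Here we start from the determinants. The classical shift operators send virtual
states to virtual states. Since a difference operator is fixed by its kernel
and its extreme coefficients, these shift operators can be moved through the
whole Casoratian at once. This gives (B) with no induction and no square roots.
Part (A) is read off from the terms of the determinant. For (C) we observe
that, once orthogonality is known, the $n$-th norm can be computed from any
one polynomial with a non-zero $n$-th component. We take one that vanishes at
all the troublesome poles, and then contours can be shifted freely. The W and
AW cases are treated together.

Several ingredients are old. Identifying an operator by its kernel is a
standard device for Darboux transformations \cite{ms}, and symmetric
$q$-numbers are standard for non-uniform lattices \cite{nsu}. The relations in
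\S\,\ref{sec:virtual} are the contiguity relations of Miller and Kalnins-Miller
\cite{km}, also used in \cite{os20,os27}; we include a proof. The closest
earlier work is Odake's \cite{o17}, where the shift operators are applied to
virtual states inside Casoratians in order to rewrite the determinants.
For exceptional Jacobi operators, norms in singular cases are handled in
\cite{ggm} in a different way, through quasi-rational antiderivatives. We have
not found the test polynomial argument in the literature.

Section two contains the general tools. The classical data and the virtual
states are set up in \S\,\ref{sec:orig} and \S\,\ref{sec:virtual}, and the
theorem is stated in \S\,\ref{sec:thm}. Its three parts are proved in
\S\,\ref{sec:A}--\S\,\ref{sec:C}. Section four offers some comments, and the
Appendix converts our normalisation into that of \cite{os27}. The proof imports
only the classical facts \eqref{cn}--\eqref{orth0} and the standard asymptotics
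of the gamma function \cite[\S\,5.11]{dlmf}.

\section{Formulation}

\subsection{Difference operators}

The physical coordinate is $x$, $0\le x\le x_2$. We work with
$t\eqdef ix/\gamma$ and an odd function $s(t)$:
\begin{alignat}{4}
 \text{W}:\quad&x_2=\infty,\quad&&\gamma=1,\quad&&s(t)=t,\quad&&\n
 \text{AW}:\quad&x_2=\pi,\quad&&\gamma=\log q,\quad
 &&s(t)=q^{-t/2}-q^{t/2}\quad&&(0<q<1).
\end{alignat}
The sinusoidal coordinate is $\eta\eqdef s(t)^2$, which is $-x^2$ (W) or
$2\cos x-2$ (AW). Let $\cR$ be the ring $\mathbb{C}[t]$ (W) or
$\mathbb{C}[q^t,q^{-t}]$ (AW). Its even elements form $\mathbb{C}[\eta]$ and
its odd elements form $s(2t)\mathbb{C}[\eta]$. Quotients of elements of $\cR$
are called {\em rational}. A rational function of period $1$ is constant.

All functions are meromorphic in $t$. We write
\begin{equation}
 f^{\pm}(t)\eqdef f(t\pm\tfrac12),\qquad\Delta f\eqdef f^+-f^-,\qquad
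 (Tf)(t)\eqdef f(t+1),
\end{equation}
and define the Casoratian, equal to $1$ for $N=0$, by
\begin{equation}
 \W[f_1,\ldots,f_N](t)\eqdef\det\bigl(f_k(t_j)\bigr)_{1\le j,k\le N},\qquad
 t_j\eqdef t+j-\tfrac{N+1}{2}.
\end{equation}
In particular $\W[f,z]=f^-z^+-f^+z^-$. If an operator $\cH$ and functions
$w,\sigma$ satisfy $w\cH=\sigma^+T+\sigma^-T^{-1}+(\text{a function})$, then
expanding both sides gives the Lagrange identity
\begin{equation}
 w\,(f\,\cH z-z\,\cH f)=\Delta\bigl(\sigma\W[f,z]\bigr).
 \label{lagrange}
\end{equation}

\subsection{Analyticity and test polynomials}
\label{sec:analy}

Let $S$ be the strip $|\re t|\le\frac12$, taken modulo $x\to x+2\pi$ in the AW
case, and put
\begin{equation}
 \langle U\rangle\eqdef\frac12\int_{-x_2}^{x_2}U(ix/\gamma)\,dx.
\end{equation}
For even $U$ this is the integral over $0\le x\le x_2$. In the W case we call
$U$ {\em admissible} if it has finitely many poles in $S$ and decays
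exponentially, uniformly in $S$, as $|t|\to\infty$. In the AW case admissible
means $2\pi$-periodic in $x$, and again there are finitely many poles in $S$.
Multiplication by a rational function preserves admissibility.

For admissible $U$ without poles on $\re t=\pm\frac12$, the integral
$\langle\Delta U\rangle$ is a constant times the sum of the residues of $U$ in
$S$. If there are no poles in $S$ at all, Cauchy's theorem gives
$\langle U^+\rangle=\langle U\rangle=\langle U^-\rangle$.

Now consider an expression depending on a {\em test polynomial}
$f\in\mathbb{C}[\eta]$,
\begin{equation}
 \sum_kU_k(t)f(t+k)\qquad
 (\text{a finite sum; $U_k$ admissible and independent of $f$}).
 \label{testform}
\end{equation}
Choose $0\ne Q\in\mathbb{C}[\eta]$ vanishing at $\eta(t_0+k)$ for each $k$ and
each pole $t_0\in S$ of $U_k$, to at least the order of that pole. Then
\eqref{testform} has no poles in $S$ whenever $Q$ divides $f$. Consequently, if
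both $XY^+$ and $XY^-$ have the form \eqref{testform}, there is a polynomial
$Q\ne0$ such that
\begin{equation}
 \langle Y\Delta X\rangle=\bigl\langle(XY^-)^+-(XY^+)^-\bigr\rangle
 =-\langle X\Delta Y\rangle\qquad\bigl(f\in Q\,\mathbb{C}[\eta]\bigr).
 \label{parts}
\end{equation}
The positions and orders of the poles play no role.

\subsection{Deletion of $M$ functions in one step}

Let $u=(u_1,\ldots,u_M)$ satisfy $\W[u]\not\equiv0$. Suppose that all the $u_j$
are annihilated by an operator involving $M+2$ points at unit distance,
\[
 \Omega f=\alpha(t)f\bigl(t+\tfrac{M+1}{2}\bigr)+\cdots
 +(-1)^M\beta(t)f\bigl(t-\tfrac{M+1}{2}\bigr).
\]
Then for every $f$
\begin{equation}
 \W[u]\,\Omega f=\alpha\,\W[u,f]^++\beta\,\W[u,f]^-.
 \label{key}
\end{equation}
Indeed, the two extreme values of $f$ have the same coefficients on both sides.
The difference of the two sides is thus a linear form in the $M$ middle values
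of $f$. It vanishes for $f=u_1,\ldots,u_M$, and so it is zero because
$\W[u]\not\equiv0$.

We need two instances. For a first order operator $Lf=af^+-bf^-$, the choice
$\Omega f=\W[Lu,Lf]$ gives
\begin{equation}
 \W[u]\,\W[Lu,Lf]=a(t+\tfrac M2)\,\W[Lu]^-\,\W[u,f]^+
 -b(t-\tfrac M2)\,\W[Lu]^+\,\W[u,f]^-.
 \label{keyL}
\end{equation}
The choice $\Omega f=\W[u,y,f]$ gives Jacobi's identity
\begin{equation}
 \W[u]\,\W[u,y,f]=\W\bigl[\W[u,y],\W[u,f]\bigr].
 \label{jacobi}
\end{equation}

\section{Multi-indexed Wilson and Askey-Wilson Polynomials}

\subsection{Original systems}
\label{sec:orig}

The parameters are $\bl=(\lambda_1,\ldots,\lambda_4)\in\mathbb{C}^4$, with sum
$\Lambda$. The usual ones are $a_k=\lambda_k$ (W) or $a_k=q^{\lambda_k}$ (AW).
Put $\bd=(\frac12,\frac12,\frac12,\frac12)$. {\em A prime always denotes the
substitution $\bl\to\bl+\bd$.} The function
\begin{equation}
 \Gamma_s(t)\eqdef\begin{cases}\Gamma(t)&:\text{W}\\
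 q^{-t(t-1)/4}\,(q^t;q)_\infty^{-1}&:\text{AW}\end{cases}
\end{equation}
satisfies $\Gamma_s(t+1)=s(t)\Gamma_s(t)$, and $1/\Gamma_s$ is entire. Set
\begin{equation}
 v_\I(t)\eqdef\prod_{k=1,2}s(\lambda_k+t),\qquad
 g_\I(t)\eqdef\prod_{k=1,2}\Gamma_s(\lambda_k+t)\Gamma_s(\lambda_k-t).
\end{equation}
Define $v_\II$ and $g_\II$ in the same way with $k=3,4$, and let
$v\eqdef v_\I v_\II$, $g\eqdef g_\I g_\II$. Then $v_\tau\in\cR$ and
\begin{equation}
 (g_\tau')^{\pm}=v_\tau(\pm t)\,g_\tau\qquad(\tau=\I,\II).
 \label{gshift}
\end{equation}
The potential, the weight and its companion are
\begin{equation}
 V\eqdef\frac{v(t)}{s(2t)s(2t+1)},\quad
 w\eqdef\frac{g}{\Gamma_s(2t)\Gamma_s(-2t)},\quad
 \sigma\eqdef\frac{g'}{\Gamma_s(1+2t)\Gamma_s(1-2t)}.
\end{equation}
They satisfy
\begin{equation}
 \sigma^\pm=w\,V(\pm t),\qquad\sigma=-w'/s(2t)^2.
 \label{sigma}
\end{equation}
Both $w$ and $\sigma$ are admissible, by Stirling's formula (W) or because the
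powers of $q^{t^2}$ cancel (AW). If all $\re\lambda_k>0$, then $w$ has no poles
on $\re t=0$ and $\sigma$ has none in $S$.

For a function $a$, let $K[a]f\eqdef\bigl(a(t)f^+-a(-t)f^-\bigr)/s(2t)$. The
forward and backward shift operators and the Hamiltonian are
\begin{equation}
 \cF\eqdef K[1],\quad\cB\eqdef K[v],\quad
 \cH\eqdef\cB\cF=V(t)(T-1)+V(-t)(T^{-1}-1).
\end{equation}
Comparing the coefficients of $T^{\pm1}$ and using $\cH1=0$, we find
\begin{equation}
 K[a]K[b]=\cH(\bl)+\bigl(K[a]K[b]1\bigr)\qquad
 \text{whenever}\quad ab^+=v(t;\bl).
 \label{KK}
\end{equation}

Let $p_n$ be the Wilson polynomial, or $q^{-n(2\Lambda+3n-3)/4}$ times the
Askey-Wilson polynomial. Its coefficients are entire in $\bl$. With $p_{-1}=0$
and $E(\mu)\eqdef s(\mu)s(\mu+\Lambda-1)$, the classical formulas
\cite[\S\,9.1, \S\,14.1]{kls} read
\begin{gather}
 p_n=c_n\eta^n+(\text{lower terms}),\qquad
 c_n=\prod_{k=0}^{n-1}s(n+\Lambda-1+k),
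 \label{cn}\\
 \cF p_n=E(n)\,p'_{n-1},\qquad\cB p'_{n}=p_{n+1},\qquad\cH p_n=E(n)\,p_n.
 \label{shift0}
\end{gather}
Together with \eqref{KK} they give $\cF\cB=\cH'+E(1)$. In the range
\begin{equation}
 \re\lambda_k>0,\quad\lambda_1+\lambda_2,\,\lambda_3+\lambda_4\in\mathbb{R},
 \quad\{\bar a_1,\bar a_2\}=\{a_1,a_2\},\quad\{\bar a_3,\bar a_4\}=\{a_3,a_4\},
 \label{range}
\end{equation}
$p_n$ is real and of degree $n$, the weight $w$ is a non-zero constant times a
positive function on $0<x<x_2$, and
\begin{equation}
 \langle w\,p_mp_n\rangle=h_n\delta_{mn},\qquad h_n\ne0.
 \label{orth0}
\end{equation}

\subsection{Discrete symmetries and virtual states}
\label{sec:virtual}

The virtual state of type $\I$ and degree $d\ge0$, and its exponent $\mu$, are
\begin{equation}
 u\eqdef\frac{\xi}{g_\I},\quad\xi\eqdef p_d(t;\tw\bl),\quad
 \tw\bl\eqdef(1-\lambda_1,1-\lambda_2,\lambda_3,\lambda_4),\quad
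 \mu\eqdef d+1-\lambda_1-\lambda_2.
\end{equation}
For type $\II$ the roles of $(\lambda_1,\lambda_2)$ and $(\lambda_3,\lambda_4)$
are exchanged. Virtual states are even entire functions, and for both types
\begin{equation}
 \cF u=s(\mu)\,u',\qquad\cB u'=s(\mu+\Lambda-1)\,u,\qquad
 \text{hence}\quad\cH u=E(\mu)\,u.
 \label{shiftu}
\end{equation}

It suffices to prove this for type $\I$ and generic $\bl$. Put
$b(t)=s(\frac12-\lambda_1+t)s(\frac12-\lambda_2+t)$. By \eqref{gshift},
\[
 g_\I'\,\cF u=K[b]\,\xi,\qquad g_\I\,\cB u'=K[v_\II]\,\xi'.
\]
An operator $K[s(\alpha+t)s(\beta+t)]$ preserves $\mathbb{C}[\eta]$ and sends
$\eta^d$ to $s(d+\alpha+\beta)\eta^d$ plus lower terms. Therefore \eqref{KK}
gives
\[
 K[v_\II]K[b]=\cH(\tw\bl)+e,\qquad
 K[b]K[v_\II]=\cH\bigl(\tw(\bl+\bd)\bigr)+e,
\]
with the same constant $e=s(1-\lambda_1-\lambda_2)s(\lambda_3+\lambda_4)$. So
$K[b]$ and $K[v_\II]$ intertwine these two Hamiltonians, whose eigenvalues on
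$\mathbb{C}[\eta]$ are generically simple. It follows that $K[b]\xi\propto\xi'$
and $K[v_\II]\xi'\propto\xi$. The sets $\tw\bl$ and $\tw(\bl+\bd)$ have the same
sum, so $\xi$ and $\xi'$ have the same leading coefficient. The two constants of
proportionality are thus $s(\mu)$ and
$s(d+\lambda_3+\lambda_4)=s(\mu+\Lambda-1)$, as claimed.

\subsection{Explicit forms and the theorem}
\label{sec:thm}

From now on $u=(u_1,\ldots,u_M)$ is a list $\D$ of distinct virtual states,
$M_\I$ of type $\I$ and $M_\II$ of type $\II$. The state $u_j$ has degree $d_j$
and exponent $\mu_j$, and $\tilde c_j$ is the coefficient of $\eta^{d_j}$ in its
polynomial $\xi$. Put
\begin{gather}
 \bl_\D\eqdef\bl+\tfrac12(M_\II-M_\I)(1,1,-1,-1),\qquad
 \ell\eqdef\sum_{j=1}^Md_j-\tfrac12M(M-1)+2M_\I M_\II,\\
 \Phi_N\eqdef\prod_{1\le j<k\le N}s(t_j+t_k),\qquad
 G_N\eqdef\prod_{\tau=\I,\II}\,\prod_{m=1}^{M_\tau}
 g_\tau\bigl(t;\bl+(N+1-2m)\bd\bigr).
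\end{gather}
The denominator polynomial $\Xi=\Xi_\D$, an operator $\cC=\cC_\D$ and the
multi-indexed polynomials are
\begin{equation}
 \Xi\eqdef\frac{G_M}{\Phi_M}\W[u],\qquad
 \cC f\eqdef\frac{G_{M+1}}{\Phi_{M+1}}\W[u,f],\qquad
 P_{\D,n}\eqdef\cC p_n.
 \label{def}
\end{equation}
Up to the non-zero constants listed in the Appendix, $\Xi$ and $P_{\D,n}$ are the
determinants of \cite{os27}. The deformed operators and weights are
\begin{align}
 &\cF_\D f\eqdef\frac{(\Xi')^-f^+-(\Xi')^+f^-}{s(2t)\,\Xi},\qquad
 \cB_\D f\eqdef\frac{v(t;\bl_\D)\,\Xi^-f^+-v(-t;\bl_\D)\,\Xi^+f^-}
 {s(2t)\,\Xi'},\\
 &\cH_\D\eqdef\cB_\D\cF_\D=\sum_\pm V(\pm t;\bl_\D)\frac{\Xi^\mp}{\Xi^\pm}
 \Bigl(T^{\pm1}-\frac{\Xi'(t\pm1)}{\Xi'(t)}\Bigr),
 \label{HD}\\
 &w_\D\eqdef\frac{w(t;\bl_\D)}{\Xi^+\Xi^-},\qquad
 \sigma_\D\eqdef\frac{\sigma(t;\bl_\D)}{\Xi^2}.
\end{align}

\medskip
\noindent{\bf Theorem} (Odake and Sasaki \cite{os27}).

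\smallskip
\noindent{\bf(A)} {\em For every $\bl$, $\Xi$ and $P_{\D,n}$ are polynomials in
$\eta$ of degrees at most $\ell$ and $\ell+n$. The coefficients of $\eta^\ell$
and $\eta^{\ell+n}$ are}
\begin{equation}
 c^\Xi=\prod_{j=1}^M\tilde c_j\prod_{1\le j<k\le M}s(\mu_k-\mu_j),\qquad
 c^P_n=c^\Xi c_n\prod_{j=1}^Ms(n-\mu_j).
 \label{lead}
\end{equation}

\noindent{\bf(B)} {\em For every $\bl$, with denominators cleared should one of
them vanish identically,}
\begin{gather}
 \cF_\D P_{\D,n}=E(n)P'_{\D,n-1},\quad\cB_\D P'_{\D,n}=P_{\D,n+1},\quad
 \cH_\D P_{\D,n}=E(n)P_{\D,n},
 \label{shiftD}\\
 \cF_\D\cB_\D=\cH'_\D+E(1),\qquad
 P_{\D,0}=\prod_{j=1}^Ms(-\mu_j)\cdot\Xi'.
 \label{shapeD}
\end{gather}

\noindent{\bf(C)} {\em Let $\bl$ and $\bl_\D$ lie in the range \eqref{range}.
Suppose that $\Xi$ has no zeros in $S$. More generally, suppose that it has none
on $\re t=\pm\frac12$ and that the residues of $\sigma_\D\W[P_{\D,m},P_{\D,n}]$
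in $S$ add up to zero for all $m\ne n$. Then the polynomials are real,
$\Xi^+\Xi^->0$ for real $x$, and}
\begin{equation}
 \langle w_\D P_{\D,m}P_{\D,n}\rangle=\Pi_n\,h_n\,\delta_{mn},\qquad
 \Pi_n\eqdef\prod_{j=1}^M\bigl(E(n)-E(\mu_j)\bigr).
 \label{orthD}
\end{equation}

\medskip
By continuity in $\bl$, it is enough to prove (A) and (B) for generic $\bl$.

\subsection{Polynomiality and degrees}
\label{sec:A}

Let $(y_1,\ldots,y_N)$ be $u$ or $(u,p_n)$. In the second case put
$\mu_{M+1}=n$ and $\tilde c_{M+1}=c_n$. We study $G_N\W[y]/\Phi_N$.

First, {\em every term of the determinant, multiplied by $G_N$, lies in $\cR$}.
In a given term let the type $\I$ columns occupy the rows
$j_1>\cdots>j_{M_\I}$. Since $j_m\le N+1-m$, the ratio
\[
 \Gamma_s\bigl(\lambda_k+\tfrac{N+1}{2}-m+t\bigr)\big/\,
 \Gamma_s(\lambda_k+t_{j_m})
\]
is a finite product of factors $s(\lambda_k+c+t)$ with
$c\in\frac12\mathbb{Z}$. The factors for $k=1,2$ pair up into
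$v_\I(c+t)\in\cR$. The gamma functions containing $-t$ are matched in the same
way, with the rows in increasing order, and type $\II$ is identical. This
argument also shows that the operator $\cC$ has rational coefficients, and that
all coefficients are real in the range \eqref{range}.

Second, {\em $\Phi_N$ divides $G_N\W[y]$}. If $s(t_j+t_k)=0$, the rows $j$ and
$k$ coincide. For W this holds because each $y_m$ is even. For AW each $y_m$ is
an even $2\pi$-periodic function of $x$ times $1$ or $q^{t^2}$, and
$q^{t_j^2-t_k^2}=(q^{t_j+t_k})^{j-k}=1$. At a given point all such pairs
$\{j,k\}$ have the same $j+k$, because $\re(t_j+t_k)=0$, so they are disjoint.
Subtracting one row from the other in each pair shows that $\W[y]$ vanishes
there to at least the order of $\Phi_N$. For generic $\bl$ the factor $G_N$ is
finite at these points, so the quotient lies in $\cR$. It is even, since $G_N$
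is even while $t\to-t$ multiplies both $\W[y]$ and $\Phi_N$ by
$(-1)^{N(N-1)/2}$. Hence it is a polynomial in $\eta$.

Third, {\em the leading term is found from $t\to+\infty$}. The function
$\theta(t)=\prod_{k=1,2}\Gamma_s(\lambda_k-t)\Gamma_s(1-\lambda_k+t)$ has period
$1$, and
\[
 \frac{g_\I(t;\bl+c\bd)}{\theta(t-\frac c2)}
 =\prod_{k=1,2}\frac{\Gamma_s(t+\lambda_k+\frac c2)}
 {\Gamma_s(t+1-\lambda_k-\frac c2)}\sim\eta^{\lambda_1+\lambda_2+c-1}.
\]
The factors $\theta$ arising in $G_N$ and in the type $\I$ columns all equal
$\theta(t-\frac{N+1}{2})$ and cancel. The same happens for type $\II$. With
these factors removed,
\[
 y_k\sim\tilde c_k\eta^{\mu_k},\qquad
 G_N\sim\eta^{\sum_{j=1}^M(d_j-\mu_j)+M_\I(N-M_\I)+M_\II(N-M_\II)},
\]
and Vandermonde's determinant gives
\[
 \frac{\W[y]}{\Phi_N}\sim\prod_{k}\tilde c_k\prod_{j<k}s(\mu_k-\mu_j)\cdot
 \eta^{\sum_k\mu_k-N(N-1)/2}.
\]
For AW this follows from $y_k(t_j)\sim\tilde c_kq^{-\mu_kt_j}$ and
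$\Phi_N\sim\eta^{N(N-1)/2}$. For W, $t^{-2\mu_k}y_k$ has a complete asymptotic
expansion in $1/t$. Replacing row $j$ by the $(j-1)$-th differences therefore
produces entries asymptotic to
$\tilde c_k\,2\mu_k(2\mu_k-1)\cdots(2\mu_k-j+2)\,t^{2\mu_k-j+1}$, while
$\Phi_N\sim(2t)^{N(N-1)/2}$. The total exponent of $\eta$ is $\ell$ for $N=M$
and $\ell+n$ for $N=M+1$. This proves (A).

\subsection{Shape invariance and the difference equation}
\label{sec:B}

The definitions of the prefactors give
\begin{gather}
 \Phi_{M+1}^\pm=\Phi_M\prod_{m=1}^Ms(2t\pm m),\qquad
 \Phi_{M+1}=\Phi_M^\mp\prod_{m=0}^{M-1}s(2t\pm m),
 \label{Phi}\\
 G_N'=G_{N+1},\qquad G_N^+G_N^-=G_{N+1}G_{N-1},\qquad
 R\eqdef\frac{G_{M+1}}{G_{M-1}}=\frac{g(t;\bl+M\bd)}{g(t;\bl_\D)}.
 \label{G}
\end{gather}
In \eqref{Phi} one separates the pairs containing an extreme point. In \eqref{G}
the middle identity holds for each factor $g_\tau$, and the last ratio
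telescopes. With \eqref{gshift} we deduce
\begin{equation}
 \frac{\Phi_M^\mp\Phi_{M+1}^\pm}{\Phi_M\Phi_{M+1}}=\frac{s(2t\pm M)}{s(2t)},
 \qquad
 \frac{G_{M+1}^2}{G_M^\mp G_{M+2}^\pm}=\frac{R}{(R')^\pm}
 =\frac{v(\pm t;\bl_\D)}{v(\frac M2\pm t)}.
 \label{ratios}
\end{equation}

For generic $\bl$, (A) shows that $\W[u]\not\equiv0$ and $\W[u']\not\equiv0$.
Apply \eqref{keyL} to the list $u$ with $L=\cF$, and to the list $u'$ with
$L=\cB$. The constants in \eqref{shiftu} cancel, leaving
\begin{align*}
 \W[u]\,\W[u',\cF f]&=\sum_\pm\frac{\pm1}{s(2t\pm M)}\,
 \W[u']^\mp\,\W[u,f]^\pm,\\
 \W[u']\,\W[u,\cB f]&=\sum_\pm\frac{\pm v(\frac M2\pm t)}{s(2t\pm M)}\,
 \W[u]^\mp\,\W[u',f]^\pm.
\end{align*}
Multiply the first line by $G_MG_{M+2}=G_{M+1}^+G_{M+1}^-$ and the second by
$G_{M+1}^2$, and divide both by $\Phi_M\Phi_{M+1}$. By \eqref{def} and
\eqref{ratios} they become
\begin{equation}
 \cC'\cF=\cF_\D\,\cC,\qquad\cC\,\cB=\cB_\D\,\cC',\qquad
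 \text{hence}\quad\cC\,\cH=\cH_\D\,\cC.
 \label{inter}
\end{equation}

These relations turn \eqref{shift0} into \eqref{shiftD}. They also give
$\cF_\D\cB_\D\cC'=\cC'\cF\cB=(\cH_\D'+E(1))\,\cC'$, and $\cC'$ can be cancelled
because a product of non-zero difference operators is non-zero. Finally,
$\cF_\D P_{\D,0}=0$ says that the rational function $P_{\D,0}/\Xi'$ has period
$1$, so it is constant. Its value follows from \eqref{lead}, since
$(c^\Xi)'=c^\Xi$. This proves (B).

\subsection{Orthogonality and norms}
\label{sec:C}

For any list $\D$ with $\W[u]\not\equiv0$, put
\[
 J_\D(f,z)\eqdef w_\D\,(\cC f)(\cC z),\qquad
 X_\D(f,z)\eqdef\sigma_\D\W[\cC f,\cC z].
\]
By \eqref{sigma} and \eqref{HD}, the coefficients of $T^{\pm1}$ in $w_\D\cH_\D$
are $\sigma_\D^\pm$. Let $y$ be a virtual state of exponent $\mu$, or let
$y=p_m$ and $\mu=m$. Then \eqref{lagrange} and \eqref{inter} give
\begin{equation}
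 \Delta X_\D(y,p_n)=\bigl(E(n)-E(\mu)\bigr)J_\D(y,p_n).
 \label{green}
\end{equation}
This does not contain $\Xi'$, and by continuity it holds whenever
$\Xi\not\equiv0$.

Assume the hypotheses of (C). Reality was noted in \S\,\ref{sec:A}, and it gives
$\Xi^+\Xi^-=|\Xi^+|^2>0$ for real $x$. Take $y=p_m$ with $m\ne n$ in
\eqref{green}. The function $X_\D(p_m,p_n)$ is admissible, and it has no poles in
$S$ if $\Xi$ has no zeros there. So under either hypothesis the left side
integrates to zero. Since $E(n)-E(m)=s(n-m)s(n+m+\Lambda-1)\ne0$, this is
\eqref{orthD} for $m\ne n$.

For the norms we first compare an arbitrary list $\D$ with the list $\D y$
obtained by appending a virtual state $y$ of type $\tau$ and exponent $\mu$. We
assume only $\W[u]\not\equiv0$ and $\W[u,y]\not\equiv0$. Put
\[
 X=X_\D(y,p_n),\qquad Y=\frac{\cC f}{\cC y},\qquad
 \rho_M=\frac{w(t;\bl+M\bd)}{\prod_{m=0}^{M-1}s(2t+m)s(2t-m)}.
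\]
Inserting \eqref{def} and using \eqref{jacobi}, \eqref{sigma}, \eqref{Phi} and
\eqref{G}, we obtain
\begin{gather*}
 J_\D(f,p_n)=\rho_M\frac{\W[u,f]\,\W[u,p_n]}{\W[u]^+\,\W[u]^-},\\
 X=-\rho_{M+1}\frac{\W[u,y,p_n]}{\W[u]},\qquad
 \Delta Y=\frac{\W[u]\,\W[u,y,f]}{\W[u,y]^+\,\W[u,y]^-}.
\end{gather*}
These formulas and \eqref{green} show that
\[
 -X\Delta Y=J_{\D y}(f,p_n),\qquad
 Y\Delta X=\bigl(E(n)-E(\mu)\bigr)J_\D(f,p_n).
\]
By \eqref{def} we have $\cC y=\Xi_{\D y}/g_\tau(t;\bl_\D)$, so the ratio
$(\cC y)^+/(\cC y)^-$ is rational. Thus $XY^\pm$ is the product of
$\sigma(t;\bl_\D)$, a rational function independent of $f$, and $(\cC f)^\pm$.
It has the form \eqref{testform}, and \eqref{parts} gives
\begin{equation}
 \langle J_{\D y}(f,p_n)\rangle
 =\bigl(E(n)-E(\mu)\bigr)\langle J_\D(f,p_n)\rangle
 \label{step}
\end{equation}
for all multiples $f$ of some non-zero polynomial.

Return to the list in (C). Reordering it changes $\Xi$ and $P_{\D,n}$ only by a
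common sign. Expanding $\W[u]\not\equiv0$ along its last row shows that some
state can be removed while keeping the Casoratian non-zero. We may therefore
apply \eqref{step} $M$ times, down to the empty list. Taking for $Q$ the product
of the $M$ polynomials involved, we get
\begin{equation}
 \langle w_\D\,(\cC f)\,P_{\D,n}\rangle=\Pi_n\,\langle w\,f\,p_n\rangle\qquad
 \bigl(f\in Q\,\mathbb{C}[\eta]\bigr).
 \label{ideal}
\end{equation}
Choose $f=Q\bar Qp_n$, where $\bar Q$ has the conjugate coefficients, and expand
$f=\sum_m\alpha_mp_m$. Orthogonality is already known on both sides of
\eqref{ideal}, which therefore reduces to
\[
 \alpha_n\langle w_\D P_{\D,n}^2\rangle=\alpha_n\Pi_nh_n.
\]
Here $\alpha_nh_n=\langle w\,|Q|^2p_n^2\rangle\ne0$. Dividing by $\alpha_n$
completes the proof of (C) and of the theorem.

\section{Summary and Comments}

The shift relations, the shape invariance and the difference equation of the
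multi-indexed W and AW polynomials all come from \eqref{inter}, which is the
elementary identity \eqref{keyL} applied to the two classical shift operators.
The types of the virtual states enter this step only through the prefactor
$G_N$. What remains of the Darboux chain is the summation by parts \eqref{step}.
It is used only on test polynomials, so the intermediate denominators may have
zeros of any multiplicity anywhere, even on the path of integration.

As in \cite{os27}, part (C) is conditional on the zeros of the final denominator,
and we do not determine the parameters for which the condition holds. The side
remarks made there on completeness, the number of real zeros, equivalent index
sets and limiting cases are outside the theorem and are not treated here.

\appendix
\section{Normalisation Constants}

We identify \eqref{def} with the definitions in \S\,3.3 of \cite{os27}, whose
quantities carry the label OS where confusion could arise. Put $\epsilon=-1$ (W)
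or $\epsilon=1$ (AW), and read every power of $q$ as $1$ in the W case. With
$k_n(\bl)=q^{n(2\Lambda+3n-3)/4}$, the identity $1-q^z=q^{z/2}s(z)$ gives
\begin{gather}
 P_n^{\rm OS}=k_np_n,\qquad
 \phi_0^2=q^{\frac12\sum_k\lambda_k(\lambda_k-1)}w,\qquad
 \varphi_N=(\epsilon i)^{N(N-1)/2}\Phi_N,\n
 \bigl(V^{\rm OS},\mathcal{E}_n,\tilde{\mathcal{E}}_{d_j}\bigr)
 =q^{(\Lambda-1)/2}\bigl(V,E(n),E(\mu_j)\bigr),\qquad
 \bl^{[M_\I,M_\II]}=\bl_\D.
\end{gather}

The determinants of \cite{os27} have size $N=M$ or $M+1$. Their entries in row
$j$ are $r_j^\II\xi(t_j)$ for type $\I$, $r_j^\I\xi(t_j)$ for type $\II$, and
$r_j^\I r_j^\II p_n(t_j)$, each polynomial being multiplied by its constant $k$.
The determinant is then multiplied by $i^{N(N-1)/2}$ and divided by
$\varphi_NA_N$, where $A_M$ and $A_{M+1}$ are the products of shifted factorials
called $A$ and $B$ there. Write $g_{\tau,m}=g_\tau(t;\bl+(N+1-2m)\bd)$. In our
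notation these factors are
\begin{equation}
 r_j^\tau=\frac{g_\tau(t_j)}{g_{\tau,N}},\qquad
 A_N=q^{-e_N}\prod_\tau\prod_{m=M_\tau+1}^N\frac{g_{\tau,m}}{g_{\tau,N}},\qquad
 e_N=\sum_\tau M_\tau\binom{N-M_\tau}{2}.
\end{equation}
Extract $g(t_j)$ from row $j$ and use
$\prod_{j=1}^Ng_\tau(t_j)=\prod_{m=1}^Ng_{\tau,m}$. What survives the division
by $A_N$ is $q^{e_N}G_N$. Hence
\begin{equation}
 \Xi_\D^{\rm OS}=\epsilon^{M(M-1)/2}q^{e_M}k_\D\,\Xi,\qquad
 P_{\D,n}^{\rm OS}=\epsilon^{M(M+1)/2}q^{e_M+2M_\I M_\II}k_\D k_n\,P_{\D,n},
\end{equation}
where $k_\D=\prod_jk_{d_j}(\tw\bl)$, each twist being of the type of $u_j$. Since
$k_\D'=k_\D$, the shift operators of \cite{os27} are $\epsilon\cF_\D$ and
$\epsilon q^{(\Lambda-1)/2}\cB_\D$. Thus \eqref{shiftD} gives the shift relations
there, with the constants $f_n=\epsilon q^{n/2}\mathcal{E}_n$ and
$b_{n-1}=\epsilon q^{-n/2}$, and \eqref{orthD} gives the norm
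\begin{equation}
 h_{\D,n}^{\rm OS}=q^{\frac12M(M+1)+2M_\I M_\II-M_\I(\lambda_1+\lambda_2)
 -M_\II(\lambda_3+\lambda_4)}\,h_n^{\rm OS}
 \prod_{j=1}^M\bigl(\mathcal{E}_n-\tilde{\mathcal{E}}_{d_j}\bigr),
\end{equation}
in agreement with \cite{os27}.

The hypotheses of (C) cover those of \cite{os27}. In the AW case $a_1a_2$ and
$a_3a_4$ are positive there, so the $\lambda_k$ can be chosen as in
\eqref{range}. For each type present it is assumed that
$\re\lambda_k>\frac12(\max_jd_j+1)\ge\frac12M_\tau$ for the two twisted
parameters, the maximum being over that type. This puts $\bl_\D$ in
\eqref{range} as well. Lastly, the rectangle $D_\gamma$ of \cite{os27} and its
image under $t\to-t$ make up $S$. As $\Xi$ is even and
$\sigma_\D\W[P_{\D,m},P_{\D,n}]$ is odd, the conditions on zeros and residues in
$D_\gamma$ imply ours.

\end{document}
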